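\documentclass[11pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage[margin=2.5cm]{geometry}

\numberwithin{equation}{section}

\newcommand{\mF}{{\mathcal F}}
\newcommand{\mR}{{\mathcal R}}
\newcommand{\mY}{{\mathcal Y}}
\newcommand{\mT}{{\mathcal T}}
\newcommand{\mN}{{\mathcal N}}
\newcommand{\mC}{\mathbb C}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\al}{\alpha}
\newcommand{\vth}{\vartheta}
\newcommand{\rprod}[1]{\overrightarrow{\prod\limits_{#1}}\,}
\newcommand{\lprod}[1]{\overleftarrow{\prod\limits_{#1}}\,}

\newtheorem{lemma}{Lemma}[section]
\newenvironment{proof}{\par\noindent{\bf Proof.}}{\hfill$\scriptstyle\blacksquare$\par}

\def\beq{\begin{equation}}
\def\eq{\end{equation}}
\def\res{\mathop{\hbox{Res}}\limits}

\begin{document}

\begin{center}
{\Large\bf A short proof of the Matushko-Zotov}

\vspace{3mm}

{\Large\bf R-matrix identities in two sets of variables}
\end{center}
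\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{5mm}

\begin{abstract}
We give a short proof of the identities for the elliptic ${\rm GL}_M$ $R$-matrix found by
M.~Matushko and A.~Zotov, which for $M=1$ are the relations behind the Ruijsenaars kernel function.
All variables of one of the two sets are shifted by a common parameter. Only one type of pole occurs
in this parameter, and a single residue computation serves for every pole and for both sides of the
identities. The associative Yang-Baxter equation is not used.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

The elliptic Ruijsenaars model \cite{Ruij} is defined by the commuting difference operators
\beq\label{D}
D_k=\sum_{\substack{I\subset\{1,\dots,N\}\\ |I|=k}}\ \prod_{\substack{i\in I\\ j\notin I}}\phi(z_j-z_i)
\prod_{i\in I}e^{-\eta\partial_{z_i}}\,,\qquad k=1,\dots,N\,,
\eq
where $\phi(z)=\phi(\hbar,z)$ is the Kronecker function (\ref{phi}). These operators have a kernel
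function built from elliptic gamma functions. In \cite{Ruij2006} this fact was derived from the relations
\beq\label{scalar}
\sum_{|I|=k}\ \prod_{\substack{i\in I\\ l\notin I}}\phi(x_i-x_l)\prod_{i\in I}\prod_{j=1}^N\phi(y_j-x_i)
=\sum_{|J|=k}\ \prod_{\substack{j\in J\\ l\notin J}}\phi(y_l-y_j)\prod_{j\in J}\prod_{i=1}^N\phi(y_j-x_i)
\eq
in two sets of variables $x_1,\dots,x_N$ and $y_1,\dots,y_N$. The same relations follow from the
Frobenius determinant formula \cite{KN}. See \cite{MO} for other derivations.

Matushko and Zotov constructed anisotropic spin versions of (\ref{D}) from the Baxter-Belavin
$R$-matrix \cite{MZ1}. In \cite{MZ} they showed that (\ref{scalar}) also survives when $\phi$ is replaced
by this $R$-matrix, provided the factors are suitably ordered. The result is the identity (\ref{main})
below. Their proof, the only one known to us, studies the difference of the two sides as a function of
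$x_1$ and has three parts. The case $k=1$ is deduced from a higher order associative Yang-Baxter equation.
The poles at $x_1=x_i$ are shown to cancel between pairs of terms \cite[Lemma 3.1]{MZ}. The residues at
$x_1=y_j$ are reduced to the identity with $k-1$ \cite[Lemma 3.2]{MZ}. The last two parts require long
rearrangements of products of $R$-matrices and their inverses.

\paragraph{Purpose of the paper} is to prove (\ref{main}), for all $M$, $N$ and $k$, without these
calculations. We make two changes.

First, we vary the parameter $w$ in the simultaneous shift $y_j\to y_j+w$, $j=1,\dots,N$. The differences
$x_i-x_l$ and $y_j-y_l$ do not depend on $w$, so the poles inside each set are never met and no
cancellation has to be proved. The induction starts from the trivial case $k=0$.

Second, we write the terms on both sides as special cases of one expression (\ref{T}). A reordering of the
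variables conjugates all these expressions by the same matrix. Hence only one residue has to be computed,
and we may choose the most convenient one.

The scheme of induction by residues and quasi-periodicity is that of \cite{Ruij2006,MZ}, and our
recursion (\ref{rec}) is an extreme case of \cite[Lemma 3.2]{MZ}. It is proved here independently.
The action of permutations by normalized $R$-matrices is standard. It was used for spin Ruijsenaars
operators in \cite{LPS,MZ1,KL}. For scalar identities the reduction to one pole by symmetry is a familiar
step, see e.g. \cite{BDKK}. The use of a common shift is in the spirit of rigidity and wall-crossing
arguments for elliptic genera, see \cite{Liu} and references therein.

\section{R-matrices and their products}

\paragraph{$R$-matrices and Yang-Baxter equation.}
Put $z_i=x_i$ and $z_{N+i}=y_i$ for $i=1,\dots,N$. Let $R_{ij}=R^\hbar_{ij}(z_i-z_j)$ be the Baxter-Belavin
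$R$-matrix (\ref{BB}) acting in the factors $i,j$ of $(\mC^M)^{\otimes 2N}$, and let
$\bar R_{ij}=R_{ij}/\phi(z_i-z_j)$. All identities below are between meromorphic functions of $\hbar$ and
the $z_i$. The Yang-Baxter equation and the unitarity property \cite{Baxter,Belavin,RT} (see \cite{MZ1}
for this normalization) read
\beq\label{YB}
\bar R_{ij}\bar R_{il}\bar R_{jl}=\bar R_{jl}\bar R_{il}\bar R_{ij}\,,\qquad
\bar R_{ij}\bar R_{ji}={\rm Id}
\eq
for distinct $i,j,l$. Operators acting in disjoint sets of tensor factors commute, which we use without
further mention. The other properties we need come directly from the definition and are listed in Appendix A.

\paragraph{Words.}
A word is a sequence of distinct indices (letters), possibly empty. Concatenation is written as $AB$.
To the move $\dots ij\dots\to\dots ji\dots$ of two neighbouring letters assign the matrix $\bar R_{ij}$.
If $A'$ is a reordering of $A$, choose a chain of moves from $A$ to $A'$ and let $S(A,A')$ be the product
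of the assigned matrices, taken from left to right.

This product does not depend on the chain. Indeed, any two chains are connected by the Coxeter relations
of the symmetric group, and these correspond to the two equations (\ref{YB}) and to the commutativity of
$R$-matrices with disjoint indices. Thus
\beq\label{S}
S(A,A')\,S(A',A'')=S(A,A'')\,,\qquad S(BAC,BA'C)=S(A,A')\,,
\eq
and $S(A,A')$ acts only in the tensor factors listed in $A$.

For disjoint words $A=(a_1,\dots,a_m)$ and $B=(b_1,\dots,b_n)$ put
\beq\label{block}
R_{A,B}=(R_{a_mb_1}\cdots R_{a_mb_n})\cdots(R_{a_1b_1}\cdots R_{a_1b_n})=\phi_{A,B}\,S(AB,BA)\,,
\eq
where $\phi_{A,B}=\prod_{i\in A,\,j\in B}\phi(z_i-z_j)$. These products obey the rules
\begin{gather}
R_{AB,C}=R_{B,C}R_{A,C}\,,\qquad R_{A,BC}=R_{A,B}R_{A,C}\,,\label{split}\\
R_{A,B}R_{A,C}R_{B,C}=R_{B,C}R_{A,C}R_{A,B}\,,\label{bYB}\\
R_{A,B}\,S(A,A')=S(A,A')\,R_{A',B}\,,\qquad R_{A,B}\,S(B,B')=S(B,B')\,R_{A,B'}\,.\label{pass}
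\end{gather}
In each of them the two sides have the same scalar factor and describe chains with the same ends. For
example, both sides of (\ref{bYB}) lead from $ABC$ to $CBA$, and both sides of the first rule in
(\ref{pass}) lead from $AB$ to $BA'$.

\section{R-matrix identities}

\subsection{Statement}

Let $\mN_1=\{1,\dots,N\}$ and $\mN_2=\{N+1,\dots,2N\}$. For disjoint sets $I,J$ define, as in \cite{MZ},
\beq\label{MZprod}
\mR^{\hbar}_{I,J}=\lprod{i\in I}\rprod{\substack{j\in J\\ j>i}}R^\hbar_{ij}\,,\qquad
\mR'^{\,\hbar}_{I,J}=\lprod{i\in I}\rprod{\substack{j\in J\\ j<i}}R^\hbar_{ij}\,,\qquad
\mY^{\hbar}_{I,J}=\rprod{i\in I}\rprod{j\in J}R^\hbar_{ij}\,,
\eq
where the arrow points in the direction in which the index increases.

\paragraph{Theorem \cite{MZ}.}
{\em For all $M,N\geq1$ and $k=1,\dots,N$
\beq\label{main}
\sum_{\substack{I\subset\mN_1\\ |I|=k}}\mR^{\hbar}_{I,I^c}\,\mY^{\hbar}_{\mN_2,I}\,\mR'^{\,\hbar}_{I,I^c}
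=(-1)^k\sum_{\substack{J\subset\mN_2\\ |J|=k}}\mR^{-\hbar}_{J,J^c}\,\mY^{-\hbar}_{\mN_1,J}\,\mR'^{\,-\hbar}_{J,J^c}\,,
\eq
where $I^c=\mN_1\setminus I$ and $J^c=\mN_2\setminus J$. For $M=1$ this is (\ref{scalar}).}

\medskip

We first bring the terms to a common form. Let $X,Y$ be disjoint words. Subsets $I\subset X$,
$J\subset Y$ and their complements $I^c\subset X$, $J^c\subset Y$ are regarded as words, with the order
inherited from $X$ and $Y$. Define
\beq\label{T}
\mT_{I,J}(X,Y)=U\,C\,U^{-1}\,,\qquad U=S(X,I^cI)\,S(Y,JJ^c)\,,\qquad C=R_{J,I}\,R_{I,I^c}\,R_{J^c,J}\,.
\eq
By (\ref{S}) and (\ref{block}), the cases $J=Y$ and $I=X$ are
\begin{align}
\mT_{I,Y}(X,Y)&=\phi_{I,I^c}\,S(X,I^cI)\,R_{Y,I}\,S(II^c,X)\,,\label{T1}\\
\mT_{X,J}(X,Y)&=\phi_{J^c,J}\,S(Y,JJ^c)\,R_{J,X}\,S(J^cJ,Y)\,.\label{T2}
\end{align}
For $X=(1,\dots,N)$ and the {\em decreasing} word $Y=(2N,\dots,N+1)$ these are the terms of (\ref{main}).

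Indeed, the factors of $\mR^\hbar_{I,I^c}$ record the moves which carry the letters of $I$ to the right,
the largest first, and turn $X$ into $I^cI$. The factors of $\mR'^{\,\hbar}_{I,I^c}$ record the moves which
turn $II^c$ into $X$ in the same manner. Each pair from $I\times I^c$ occurs exactly once in these two
products, and $\mY^\hbar_{\mN_2,I}=R_{Y,I}$. This gives (\ref{T1}).

On the right of (\ref{main}) substitute $R^{-\hbar}_{ij}=-R_{ji}$ from (\ref{skew}). A term has
$k(N-k)+kN\equiv k\pmod 2$ factors, so the sign $(-1)^k$ disappears. The outer products now carry the
letters of $J$ to the left, the largest first, turning $Y$ into $JJ^c$ and $J^cJ$ into $Y$. The middle
product becomes $R_{J,1}\cdots R_{J,N}=R_{J,X}$. This gives (\ref{T2}).

For $M=1$ we have $S=1$ and $R_{A,B}=\phi_{A,B}$, so (\ref{T1}) and (\ref{T2}) are the terms of
(\ref{scalar}). For general $M$ it remains to prove that
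\beq\label{F}
\mF_k(X,Y)=\sum_{I\subset X,\ |I|=k}\mT_{I,Y}(X,Y)-\sum_{J\subset Y,\ |J|=k}\mT_{X,J}(X,Y)
\eq
vanishes for disjoint words $X,Y$ of the same length $N\geq k$.

\subsection{Auxiliary lemmas}

Two properties of (\ref{T}) are needed. Both are checked in Appendix B.

\begin{lemma}\label{Lcov}
Let $X',Y'$ be reorderings of $X,Y$, and put $G=S(X,X')\,S(Y,Y')$. For all subsets $I\subset X$ and
$J\subset Y$
\beq\label{cov}
\mT_{I,J}(X,Y)=G\,\mT_{I,J}(X',Y')\,G^{-1}\,.
\eq
\end{lemma}

For $a\in X$ and $b\in Y$, the only factor of $\mT_{I,J}$ which can be singular along $z_b=z_a$ is $R_{ba}$.
It occurs once if $a\in I$ and $b\in J$, and is absent otherwise. The pole is therefore at most simple, and
$\res_{z_b=z_a}$ means multiplication by $z_b-z_a$ followed by restriction to $z_b=z_a$.

\begin{lemma}\label{Lres}
Let $X=X_0a$ and $Y=bY_0$, and put $H=R_{b,X_0}\,R_{Y_0,a}\,P_{ab}$, where $P_{ab}$ permutes the tensor
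factors $a$ and $b$. If $a\in I$ and $b\in J$, then
\beq\label{resT}
\res_{z_b=z_a}\mT_{I,J}(X,Y)=\mT_{I\setminus\{a\},\,J\setminus\{b\}}(X_0,Y_0)\,H\,.
\eq
\end{lemma}

Neither $G$ nor $H$ depends on $I$ and $J$. Take any $a\in X$ and $b\in Y$, and let $X_0,Y_0$ be the words
obtained by deleting them. Applying the lemmas with $X'=X_0a$, $Y'=bY_0$ to each term of (\ref{F}), we get
\beq\label{rec}
\res_{z_b=z_a}\mF_k(X,Y)=G\,\mF_{k-1}(X_0,Y_0)\,H\,G^{-1}\,,\qquad k\geq1\,.
\eq

\subsection{Proof of the Theorem}

\begin{proof}
We show by induction on $k$ that $\mF_k(X,Y)=0$ for all disjoint words $X,Y$ of equal length $N\geq k$.
For $k=0$ both sums in (\ref{F}) equal ${\rm Id}$.

Let $k\geq1$ and put $\Gamma=\mZ+\tau\mZ$. Since $\mF_k$ is meromorphic, we may fix generic $\hbar$ and
$z_i$. Namely, we assume that $kN\hbar\notin\Gamma$, that $z_i-z_j\notin\{0,\pm\hbar\}+\Gamma$ for
$i\neq j$, and that the $N^2$ numbers $z_a-z_b$ with $a\in X$, $b\in Y$ are distinct modulo $\Gamma$.
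Consider the matrix valued function
\beq\label{f}
f(w)=\mF_k(X,Y)\Big|_{z_j\to z_j+w\ \text{for all}\ j\in Y}\,.
\eq

In (\ref{T}) only the factor $R_{J,I}$ depends on $w$. In every term of (\ref{F}) it consists of exactly
$kN$ matrices $R^\hbar_{ji}(z_j+w-z_i)$ with $j\in Y$, $i\in X$. Put $Q_Y=\prod_{j\in Y}Q_j$ and
$\Lambda_Y=\prod_{j\in Y}\Lambda_j$, where $Q_j,\Lambda_j$ are the matrices (\ref{QL}) acting in the $j$-th
factor. All other $R$-matrices in (\ref{T}) have both indices in $X$ or both in $Y$, so by (\ref{sym})
they commute with $Q_Y$ and $\Lambda_Y$. Hence (\ref{quasi}) gives
\beq\label{fquasi}
f(w+1)=Q_Y^{-1}f(w)\,Q_Y\,,\qquad f(w+\tau)=e^{-2\pi\imath kN\hbar/M}\,\Lambda_Y^{-1}f(w)\,\Lambda_Y\,.
\eq

The poles of $f$ are at most simple and lie in the sets $z_a-z_b+\Gamma$ with $a\in X$, $b\in Y$.
The residue at $w=z_a-z_b$ is the value of (\ref{rec}) at the shifted variables, and it is zero by the
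induction hypothesis. By (\ref{fquasi}) the residues at the translated points vanish too. So $f$ is entire.

Since $Q^M=\Lambda^M=1$, we have $f(w+M)=f(w)$ and $f(w+M\tau)=e^{-2\pi\imath kN\hbar}f(w)$. The first
equality gives a Fourier expansion $f(w)=\sum_{n\in\mZ}c_ne^{2\pi\imath nw/M}$, and the second one gives
\beq
c_n\big(e^{2\pi\imath n\tau}-e^{-2\pi\imath kN\hbar}\big)=0\,,\qquad n\in\mZ\,.
\eq
As $kN\hbar\notin\Gamma$, all $c_n$ vanish. Therefore $\mF_k(X,Y)=f(0)=0$.
\end{proof}

\subsection{Examples}

The first two steps of the induction look as follows.

\paragraph{Example. $N=2,\ k=1$.} For $X=(1,2)$ and $Y=(4,3)$
\beq\label{ex1}
\mF_1=R_{12}R_{31}R_{41}+R_{32}R_{42}R_{21}-R_{43}R_{31}R_{32}-R_{41}R_{42}R_{34}\,.
\eq
The residue at $z_4=z_2$ is
$R_{32}P_{24}R_{21}-R_{41}P_{24}R_{34}=(R_{32}R_{41}-R_{41}R_{32})P_{24}=0$.
By Lemma \ref{Lcov} the other three residues in $w$ are conjugate to relabelled copies of this one.

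\paragraph{Example. $N=3,\ k=2$.} Let $X=(1,2,3)$ and $Y=(6,5,4)$. Four of the six terms of $\mF_2$
contain $R_{63}$, and
$$
\res_{z_6=z_3}\mF_2=\big(R_{12}R_{41}R_{51}+R_{42}R_{52}R_{21}-R_{54}R_{41}R_{42}-R_{51}R_{52}R_{45}\big)
\,R_{61}R_{62}R_{43}R_{53}P_{36}\,.
$$
The expression in brackets is (\ref{ex1}) for the words $(1,2)$ and $(5,4)$.

\section{Appendix A: elliptic functions and the R-matrix}
\def\theequation{A.\arabic{equation}}

\paragraph{Elliptic functions.}
Let ${\rm Im}\,\tau>0$, and let $\vth(z)$ be the odd Jacobi theta function. Its zeros are simple and form
the lattice $\Gamma=\mZ+\tau\mZ$. The Kronecker function is
\beq\label{phi}
\phi(z,u)=\frac{\vth'(0)\,\vth(z+u)}{\vth(z)\,\vth(u)}=\phi(u,z)=-\phi(-z,-u)\,.
\eq
It has residue $1$ at $z=0$ and satisfies $\phi(z+1,u)=\phi(z,u)$ and
$\phi(z+\tau,u)=e^{-2\pi\imath u}\phi(z,u)$.

\paragraph{R-matrix.}
Let $Q$ and $\Lambda$ be the $M\times M$ clock and shift matrices:
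\beq\label{QL}
Q_{mn}=\delta_{mn}\,e^{2\pi\imath m/M}\,,\qquad \Lambda_{mn}=\delta_{m+1\equiv n\ ({\rm mod}\ M)}\,,\qquad
Q^M=\Lambda^M=1\,,\qquad \Lambda Q=e^{2\pi\imath/M}Q\Lambda\,.
\eq
With $T_\al=e^{\pi\imath\al_1\al_2/M}Q^{\al_1}\Lambda^{\al_2}$, so that $T_{-\al}=T_\al^{-1}$, the
Baxter-Belavin $R$-matrix is
\beq\label{BB}
R^\hbar_{12}(z)=\frac1M\sum_{\al\in\mZ_M\times\mZ_M}e^{2\pi\imath\al_2z/M}\,
\phi\Big(z,\frac{\hbar+\al_1+\al_2\tau}{M}\Big)\,T_\al\otimes T_{-\al}\,.
\eq
For $\hbar\notin\Gamma$ its poles in $z$ are simple and lie in $\Gamma$. The formula
$\sum_\al T_\al\otimes T_{-\al}=MP_{12}$ and the substitution $\al\to-\al$ give, respectively,
\beq\label{skew}
\res_{z=0}R^\hbar_{12}(z)=P_{12}\,,\qquad R^{-\hbar}_{12}(z)=-R^{\hbar}_{21}(-z)\,.
\eq
From $Q^{-1}T_\al Q=e^{2\pi\imath\al_2/M}T_\al$ and $\Lambda^{-1}T_\al\Lambda=e^{-2\pi\imath\al_1/M}T_\al$
we obtain, term by term,
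\begin{gather}
[Q_1Q_2,R^\hbar_{12}(z)]=[\Lambda_1\Lambda_2,R^\hbar_{12}(z)]=0\,,\label{sym}\\
R^\hbar_{12}(z+1)=Q_1^{-1}R^\hbar_{12}(z)\,Q_1\,,\qquad
R^\hbar_{12}(z+\tau)=e^{-2\pi\imath\hbar/M}\,\Lambda_1^{-1}R^\hbar_{12}(z)\,\Lambda_1\,.\label{quasi}
\end{gather}

\section{Appendix B: proof of auxiliary lemmas}
\def\theequation{B.\arabic{equation}}

Write $K=I^c$ and $L=J^c$, so that $U=S(X,KI)\,S(Y,JL)$ and $C=R_{J,I}R_{I,K}R_{L,J}$.

\subsection*{Proof of Lemma \ref{Lcov}}

\begin{proof}
Let $I',K',J',L'$ be the four subsets ordered as in $X',Y'$, and let $U',C'$ be the corresponding matrices
(\ref{T}). Put $V=S(I,I')\,S(K,K')\,S(J,J')\,S(L,L')$. Applying (\ref{pass}) to the three factors of $C$
we get $CV=VC'$. By (\ref{S}), $UV=S(X,K'I')\,S(Y,J'L')=GU'$. Hence
$UCU^{-1}=(UV)\,C'\,(UV)^{-1}=G\,U'C'U'^{-1}\,G^{-1}$.
\end{proof}

\subsection*{Proof of Lemma \ref{Lres}}

\begin{proof}
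Here $I=I_0a$ and $J=bJ_0$. By (\ref{S}) we have $U=S(X_0,KI_0)\,S(Y_0,J_0L)$, so that
$\mT_{I_0,J_0}(X_0,Y_0)=UC_0U^{-1}$ with the same $U$ and with $C_0=R_{J_0,I_0}R_{I_0,K}R_{L,J_0}$.
By (\ref{split}),
$$
C=R_{J_0,I_0}R_{J_0,a}R_{b,I_0}R_{ba}\cdot R_{a,K}R_{I_0,K}\cdot R_{L,b}R_{L,J_0}\,.
$$
Taking the residue replaces $R_{ba}$ by $P_{ab}$. Move $P_{ab}$ to the right end. Since $z_a=z_b$, this
just interchanges the letters $a$ and $b$ in the factors it passes. Matrices with letters in $bX_0$ commute
with those with letters in $Y_0a$, so
\begin{align*}
\res_{z_b=z_a}C
&=R_{J_0,I_0}\,\big(R_{b,I_0}R_{b,K}R_{I_0,K}\big)\big(R_{J_0,a}R_{L,a}R_{L,J_0}\big)\,P_{ab}\\
&=R_{J_0,I_0}\,\big(R_{I_0,K}R_{b,KI_0}\big)\big(R_{L,J_0}R_{J_0L,a}\big)\,P_{ab}
=C_0\,R_{b,KI_0}R_{J_0L,a}P_{ab}\,,
\end{align*}
where (\ref{bYB}) and (\ref{split}) were applied in each bracket. Finally,
$U^{-1}=S(KI_0,X_0)\,S(J_0L,Y_0)$, and (\ref{pass}) gives
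$R_{b,KI_0}R_{J_0L,a}P_{ab}\,U^{-1}=U^{-1}H$. Thus the residue of $UCU^{-1}$ equals $UC_0U^{-1}H$.
\end{proof}

\end{document}
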